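\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\B{\mathcal{B}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\phi{\varphi}
\def\dGH{d_{\textup{GH}}}

\title[GH convergence of state spaces via graphs]{Gromov--Hausdorff convergence of state spaces via graphs of pull-back maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of van Suijlekom's theorem that a $C^1$-approximate order
isomorphism of operator system spectral triples implies Gromov--Hausdorff
convergence of their state spaces. The two state spaces sit isometrically in
their own product, as the graphs of the two pull-back maps, and the hypothesis
of the theorem says that these graphs are close. Only the definition of the
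Gromov--Hausdorff distance is used, and the resulting bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

This note is concerned with the criterion found by van Suijlekom
\cite[Theorem 5]{Sui21} for the metric convergence of spectral truncations. In a
spectral truncation \cite{ALM14,CS20} one retains only part of the spectrum of a
Dirac operator, and asks whether the geometry can be recovered as more and more
of the spectrum is restored. Truncation destroys the product of the algebra of
coordinates. What is left is an {\em operator system}, that is, a space of
bounded operators that contains the identity and is stable under adjoints. The
appropriate setting is therefore the following one \cite{CS20,Sui21}.

\begin{defn}
Let $E\subseteq\B(\H)$ be an operator system and $\E\subseteq E$ a dense
subspace. We call $(\E,\H,D)$ an {\em operator system spectral triple} if $D$ is
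a self-adjoint operator in $\H$ whose resolvent is compact and whose commutator
with each $a\in\E$ is bounded. We then write $\|a\|_1=\|[D,a]\|$.
\end{defn}

The state space $\cS(E)$ consists of the positive linear functionals on $E$ of
norm one, or equivalently the positive unital ones. It carries Connes' distance
\cite{C89}
\begin{equation}
\label{eq:dist}
d_E(\phi,\phi')=\sup\left\{|\phi(a)-\phi'(a)| : a\in\E,\ \|a\|_1\leq 1\right\}.
\end{equation}
The criterion asserts that $\cS(E_n)$ converges to $\cS(E)$ in Gromov--Hausdorff
distance as soon as there are positive unital contractions between $E$ and $E_n$,
in both directions, that are almost inverse to each other
(Definition \ref{defn:aoi} below).

\bigskip

To bound a Gromov--Hausdorff distance one needs a metric space containing both of
the given spaces. Our observation is that here such a space does not have to be
constructed: the product $\cS(E)\times\cS(E_n)$ with the maximum metric already
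contains them, as the graphs of the two pull-back maps. The full proof is given
in Section \ref{sect:gh} and relies on no earlier result. In Section
\ref{sect:ex} we illustrate the estimate with:
\begin{itemize}
\item two-point spaces, for which it is an equality;
\item spectral truncations of the circle.
\end{itemize}

We know of two earlier lines of proof. The original one first shows that the
pull-back maps preserve distances up to a small error
\cite[Proposition 4]{Sui21}. It then forms a correspondence from these maps,
bounds its distortion, and appeals to the description of the Gromov--Hausdorff
distance by correspondences \cite[Theorem 7.3.25]{BBI01}. The ambient space is
built in the proof of that description, by putting a new metric on the disjoint
union. The same holds for its variant for pairs of maps
\cite[Theorem 2.1]{KO99}.

The second line goes back to Rieffel's bridges \cite{Rie00,Rie02}; see
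\cite[Proposition 2.2.4]{KK25} and \cite{Toy23,Lei24}. One defines a new
semi-norm on the direct sum $\E\oplus\E_n$, checks that its two quotients are
the given semi-norms, and uses that the state space of a quotient embeds
isometrically \cite[Proposition 3.1]{Rie00}. This has the merit of also
controlling the quantum Gromov--Hausdorff distance. Recent applications such as
\cite{PW26,BGS26} quote one or both of these forms of the criterion.

The argument below needs neither a distortion estimate nor a glued metric or
semi-norm. Only this argument is claimed as new. The constant that it gives is
known from \cite[Proposition 2.2.4]{KK25} and \cite[Theorem 6]{GS23}, and it is
folklore that the graph of a $1$-Lipschitz map is isometric to its domain for the
maximum metric. We have not seen that fact used for the present theorem.

\section{Gromov--Hausdorff convergence for operator systems}
\label{sect:gh}

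Throughout, $(\E,\H,D)$ and $(\E_n,\H_n,D_n)$, $n\geq1$, are operator system
spectral triples. Recall the definition of the Gromov--Hausdorff distance
\cite[Section 7.3]{BBI01}: $\dGH(X,Y)$ is the infimum of all $r$ for which some
metric space contains isometric copies of $X$ and $Y$ such that every point of
either copy is within distance $r$ of a point of the other. The hypothesis of the
theorem is the following notion from \cite[Section 2]{Sui21}.

\begin{defn}
\label{defn:aoi}
A {\em $C^1$-approximate order isomorphism} is a sequence of pairs of linear maps
$R_n:E\to E_n$ and $S_n:E_n\to E$, with $R_n(\E)\subseteq\E_n$ and
$S_n(\E_n)\subseteq\E$, such that
\begin{enumerate}
\item $R_n$ and $S_n$ are positive and unital;
\item $R_n$ and $S_n$ are contractive for both $\|\cdot\|$ and $\|\cdot\|_1$;
\item for some non-negative $\gamma_n,\gamma_n'\to0$ and all $a\in\E$,
$h\in\E_n$,
$$
\|a-S_n(R_n(a))\|\leq\gamma_n\|a\|_1,\qquad
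\|h-R_n(S_n(h))\|\leq\gamma_n'\|h\|_1 .
$$
\end{enumerate}
\end{defn}

By (1), composing a state with $R_n$ or $S_n$ gives a state. We equip
$Z_n=\cS(E)\times\cS(E_n)$ with the maximum metric
$$
\rho\big((\phi,\psi),(\phi',\psi')\big)
=\max\left\{d_E(\phi,\phi'),\,d_{E_n}(\psi,\psi')\right\}
$$
and parametrize the graphs of the two pull-back maps by
\begin{align*}
\imath&:\cS(E)\to Z_n; &\phi&\mapsto(\phi,\ \phi\circ S_n),\\
\jmath&:\cS(E_n)\to Z_n; &\psi&\mapsto(\psi\circ R_n,\ \psi).
\end{align*}

\begin{prop}
\label{prop:graphs}
The maps $\imath$ and $\jmath$ are isometric.
\end{prop}
\begin{proof}
If $h\in\E_n$ and $\|h\|_1\leq1$, then $\|S_n(h)\|_1\leq1$ by (2), so that
$|\phi(S_n(h))-\phi'(S_n(h))|\leq d_E(\phi,\phi')$. Thus
$d_{E_n}(\phi\circ S_n,\phi'\circ S_n)\leq d_E(\phi,\phi')$, and the maximum that
defines $\rho(\imath(\phi),\imath(\phi'))$ equals $d_E(\phi,\phi')$. For $\jmath$,
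exchange the roles of $S_n$ and $R_n$.
\end{proof}

We can now prove \cite[Theorem 5]{Sui21}, in a quantitative form.

\begin{thm}
\label{thm:main}
Assume that $d_E$ and $d_{E_n}$ metrize the weak-$*$ topologies of $\cS(E)$ and
$\cS(E_n)$, and let $(R_n,S_n)$ be a $C^1$-approximate order isomorphism. Then
\begin{equation}
\label{eq:bound}
\dGH\big((\cS(E_n),d_{E_n}),(\cS(E),d_E)\big)\leq\max\{\gamma_n,\gamma_n'\}.
\end{equation}
In particular, $\cS(E_n)$ converges to $\cS(E)$ in Gromov--Hausdorff distance.
\end{thm}
\begin{proof}
For $\phi\in\cS(E)$, the points
$$
\imath(\phi)=(\phi,\ \phi\circ S_n)\qquad\text{and}\qquad
\jmath(\phi\circ S_n)=(\phi\circ S_n\circ R_n,\ \phi\circ S_n)
$$
have the same second coordinate. By (3) and $\|\phi\|=1$, their distance is
$$
d_E(\phi,\phi\circ S_n\circ R_n)
=\sup_{\|a\|_1\leq1}\big|\phi\big(a-S_n(R_n(a))\big)\big|\leq\gamma_n .
$$
Symmetrically, for $\psi\in\cS(E_n)$ the points $\jmath(\psi)$ and
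$\imath(\psi\circ R_n)$ have the same first coordinate and are at distance at most
$\gamma_n'$. So every point of either graph is within
$\max\{\gamma_n,\gamma_n'\}$ of a point of the other, and by Proposition
\ref{prop:graphs} the graphs are isometric copies of the two state spaces.
\end{proof}

This completes the proof of the criterion; nothing below is needed for it.

\begin{rem}
The assumption on the topologies only serves to make the state spaces compact
metric spaces. If infinite distances are allowed, the proof gives
\eqref{eq:bound} without it. The operators $D$ and $D_n$ enter only through the
semi-norms $\|\cdot\|_1$, so any other semi-norms may be used in their place.
\end{rem}

\begin{rem}
The inequality in the proof of Proposition \ref{prop:graphs} is the easy half of
\cite[Proposition 4]{Sui21}, where it is also credited to
\cite[Proposition 3.6]{ALM14}. The other half is an ingredient of the original
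proof, whereas here it is a consequence. Indeed, the triangle inequality in
$Z_n$ gives
\begin{align*}
d_E(\phi,\phi')=\rho(\imath(\phi),\imath(\phi'))
&\leq\rho(\jmath(\phi\circ S_n),\jmath(\phi'\circ S_n))+2\gamma_n\\
&=d_{E_n}(\phi\circ S_n,\phi'\circ S_n)+2\gamma_n,
\end{align*}
and likewise with $E$ and $E_n$ exchanged.
\end{rem}

\section{Examples of Gromov--Hausdorff convergence}
\label{sect:ex}

\subsection{Two-point spaces attain the bound}
Choose positive numbers $\ell_n\to0$. Let $\E_n=E_n=\C^2$ act diagonally on
$\H_n=\C^2$, with
$$
D_n=\frac1{\ell_n}\begin{pmatrix}0&1\\1&0\end{pmatrix},
\qquad\text{so that}\qquad \|h\|_1=\frac{|h_1-h_2|}{\ell_n}.
$$
The states $h\mapsto th_1+(1-t)h_2$, $0\leq t\leq1$, then form an interval of
length $\ell_n$. As limit we take $(\C,\C,0)$, whose state space is a point. The
maps $R_n(a)=(a,a)$ and $S_n(h)=\frac12(h_1+h_2)$ satisfy Definition
\ref{defn:aoi} with $\gamma_n=0$ and $\gamma_n'=\ell_n/2$. Here $Z_n$ is the
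interval itself, and $\imath$ sends the point to its midpoint.

In any metric space containing the interval, each point is at distance at least
$\ell_n/2$ from one of the two endpoints. Hence \eqref{eq:bound} is an equality
in this example.

\subsection{Truncations of the circle converge}
For comparison we include the first example of \cite{Sui21}. The maps are taken
from there, and the averaging argument is the one of \cite{GS23}.

Let $\E=C^\infty(S^1)$ act on $L^2(S^1,dx/2\pi)$, with $D=-i\,d/dx$. Let $P$ be
the orthogonal projection onto the span of $e^{ix},\ldots,e^{inx}$, and consider
$\E_n=E_n=PC(S^1)P$ with $D_n=PDP$. Both distances metrize the weak-$*$
topologies: $d_E$ is the Kantorovich metric, and $E_n$ is finite-dimensional with
only the scalars commuting with $D_n$. Write $\alpha_y$ for conjugation by the
translation $e^{iyD}$, put $\xi(x)=n^{-1/2}(e^{ix}+\cdots+e^{inx})$, and set
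$$
R_n(f)=PfP,\qquad S_n(T)(x)=\langle\xi,\alpha_x(T)\xi\rangle .
$$
These maps are positive, unital and contractive. They intertwine the actions
$\alpha$, and therefore also $[D,\cdot]$ and $[D_n,\cdot]$. This gives conditions
(1) and (2).

In terms of the Fej\'er kernel $F_n=|\xi|^2$, which has mean one, we have
$$
S_n(R_n(f))=\frac1{2\pi}\int_{-\pi}^{\pi}F_n(y)\,\alpha_y(f)\,dy .
$$
Applying $R_n$, which is onto, we find that $R_n\circ S_n$ is the same average of
the $\alpha_y$ on $E_n$. Now $\|\alpha_y(a)-a\|\leq|y|\,\|a\|_1$ on both $\E$ and
$\E_n$, and $F_n(y)\leq\min\{n,\pi^2/(ny^2)\}$ for $|y|\leq\pi$. So condition (3)
holds with
$$
\gamma_n=\gamma_n'=\frac1{2\pi}\int_{-\pi}^{\pi}F_n(y)\,|y|\,dy
\leq\frac{\pi}{n}\left(\frac12+\log n\right),
$$
and Theorem \ref{thm:main} yields the following.

\begin{prop}
The state space of $PC(S^1)P$ is at Gromov--Hausdorff distance at most
$\frac{\pi}{n}\left(\frac12+\log n\right)$ from that of $C(S^1)$.
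\end{prop}

\end{document}
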